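\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\RP}{(\mathcal F,P_K)}
\newcommand{\Dow}{\mathrm{Dow}}
\newcommand{\DDow}{\mathbb D\mathrm{ow}}
\newcommand{\nerve}{\operatorname{nerve}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\dINT}{\mathrm{d_{INT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Min--Max Approach to the Consistency of\\ Dimension Inference from Convex Sensing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
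\maketitle

\begin{abstract}
Suppose that random points of a convex region are observed only through the values of unknown quasi-convex functions. Wu and Itskov proved that, under a completeness condition, the persistent homology of Dowker complexes built from these values recovers the dimension of the region as the sample grows. We give a short proof of their theorem.

The proof rests on one formula, which expresses their statistic through maxima and minima of differences of normalized ranks. The convergence of the statistic and the positivity of its limit are both read off from this formula. The argument also removes the assumptions that the region is bounded and that the functions extend to its closure, and it gives almost sure convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

A sensor often reports a quantity that grows as the state of a system moves away from some preferred region. Convex sensing models such a sensor by a function with convex sublevel sets.

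\begin{definition}
A real function $f$ on an open convex set $K\subseteq\R^d$ is {\bf quasi-convex} if $\{f<\ell\}$ is convex (possibly empty) for every $\ell\in\R$.
\end{definition}

One is handed the values $f_i(x_a)$ of $m$ such functions at $n$ points, and nothing else. The task is to find $d$. Wu and Itskov \cite{WI} posed this problem with a view to neuroscience, where $-f_i$ is the receptive field of a neuron and $K$ is an unknown space of stimuli.

\subsection{The sampling model}

\begin{definition}
Let $K\subseteq\R^d$ be open and convex, where $d\ge1$. Let $\mathcal F=\{f_i\}_{i\in[m]}$ be continuous quasi-convex functions on $K$, and let $P_K$ be a probability measure on $K$. We call $\RP$ a {\bf regular pair} of dimension $d$ if
\begin{enumerate}
\item[(R1)] $P_K$ and the Lebesgue measure on $K$ have the same null sets;
\item[(R2)] $P_K(f_i=\ell)=0$ for all $i\in[m]$ and $\ell\in\R$.
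\end{enumerate}
\end{definition}

Throughout, $\RP$ is a regular pair of dimension $d$, the points $x_1,x_2,\dots$ are i.i.d.\ with law $P_K$, and $M_n$ is the $m\times n$ matrix with entries $f_i(x_a)$, $a\in[n]$.\footnote{Taking all the $M_n$ from a single sequence costs nothing, because convergence in probability to a constant involves only the law of each $M_n$.} By (R2), almost surely no row has a repeated entry.

\subsection{The consistency theorem}

Wu and Itskov attach to $M_n$ persistence lengths $L_k(M_n)$, $k\ge0$, and estimate $d$ by
\[
\hat d_\low(M_n,\varepsilon)=1+\max\{k: L_k(M_n)>\varepsilon\}.
\]
They call the pair \emph{complete} if the $f_i$ are differentiable and their gradients at some point positively span $\R^d$. Their main theorem \cite[Theorem~4.4]{WI} concerns complete pairs for which $K$ is bounded and each $f_i$ extends continuously to $\bar K$. It states that
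\[
\Pr[\hat d_\low(M_n,\varepsilon)=d]\to1\qquad\text{for all }0<\varepsilon<L_{d-1}\RP,
\]
where $L_{d-1}\RP$ is a positive number, the limit of $L_{d-1}(M_n)$. We prove this as Theorem~\ref{thm:main}, for every complete pair and with almost sure convergence.

The only earlier proof we know is that of \cite{WI}.\footnote{All numbering and comparisons refer to the arXiv version of \cite{WI}.} It introduces three multivariate distribution functions, proves a uniform law of large numbers for them, and compares their zero sets to obtain an interleaving of complexes. It then applies the Isometry Theorem of persistence twice, once to change the complex and once to change the ray along which the complex is filtered. We replace all of these steps by a closed formula for $L_k$ (Lemma~\ref{lem:formula}), which is visibly Lipschitz in a single subset of $[0,1]^m$.

No result of \cite{WI} is assumed. Besides the interval decomposition, which is needed to define $L_k$, the proof uses three textbook facts.
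\begin{enumerate}
\item[(GC)] The empirical distribution function of an i.i.d.\ real sample converges uniformly to the true one, almost surely \cite[Theorem~19.1]{vdV}.
\item[(N)] The nerve of finitely many open convex subsets of $\R^d$ is homotopy equivalent to their union \cite[Corollary~4G.3]{Hatcher}.
\item[(V)] An open subset of $\R^d$ has no homology in degrees $k\ge d$ \cite[Proposition~3.29]{Hatcher}.
\end{enumerate}

Section~\ref{sec:dowker} describes the sample and population Dowker complexes by one function of a set of rank vectors. Section~\ref{sec:estimate} proves the formula for $L_k$ and deduces that $L_k(M_n)$ converges. Section~\ref{sec:main} finishes the proof of the main theorem, and Section~\ref{sec:test} treats the accompanying test for completeness. The Appendix contains three short measure-theoretic arguments. Theorems~\ref{thm:interleaving} and~\ref{thm:test} are not needed for the main theorem. We include them so that all the convergence theorems of \cite{WI} are recovered.

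\section{Dowker complexes, rank sets and the interleaving convergence theorem}
\label{sec:dowker}

A \emph{simplex} is a nonempty subset $\sigma\subseteq[m]$. A \emph{complex} is a possibly empty family of simplices that is closed under taking nonempty subsets. The \emph{nerve} of sets $U_1,\dots,U_m$ consists of those $\sigma$ for which $\bigcap_{i\in\sigma}U_i\neq\varnothing$. We write $\one=(1,\dots,1)$. All distances in $\R^m$, including the Hausdorff distance $\dH$, refer to the maximum norm.

Each sensor has a population rank and a sample rank. Put
\[
F_i(\ell)=P_K(f_i<\ell),\qquad T_i=F_i\circ f_i,\qquad \ord_i(a)=\#\{b\in[n]:f_i(x_b)\le f_i(x_a)\}.
\]
The following elementary lemma is proved in Section~\ref{app:F}.

\begin{lemma}\label{lem:F}
The function $F_i$ is continuous on $\R$ and strictly increasing on $f_i(K)$. It takes each value $t\in(0,1)$ at exactly one point $\lambda_i(t)$.
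\end{lemma}

\begin{definition}[\cite{WI}]
Let $K^{(i)}(t)$ be $\{f_i<\lambda_i(t)\}$ for $0<t<1$, the empty set for $t\le0$, and $K$ for $t\ge1$. Let $A^{(i)}(t)=\{a\in[n]:\ord_i(a)\le nt\}$. The {\bf Dowker complex} and the {\bf empirical Dowker complex} are the families, indexed by $\mathbf t\in\R^m$,
\[
\DDow(\mathbf t)=\nerve\{K^{(i)}(t_i)\}_{i\in[m]},\qquad
\Dow_n(\mathbf t)=\nerve\{A^{(i)}(t_i)\}_{i\in[m]}.
\]
\end{definition}

\begin{definition}
Let $\tau(x)=(T_i(x))_{i\in[m]}$ and $\tau_n(a)=(\ord_i(a)/n)_{i\in[m]}$. The {\bf rank sets} are the subsets $\T=\tau(K)$ and $\T_n=\tau_n([n])$ of $[0,1]^m$. For a nonempty $Q\subseteq[0,1]^m$, a point $p\in\R^m$ and a simplex $\sigma$, the {\bf depth} of $\sigma$ at $p$ is
\[
h_Q(p,\sigma)=\sup_{q\in Q}\ \min_{i\in\sigma}\,(p_i-q_i).
\]
\end{definition}

Suprema and minima do not enlarge errors, so
\begin{equation}\label{eq:lip}
|h_Q(p,\sigma)-h_{Q'}(p',\sigma)|\le\|p-p'\|+\dH(Q,Q').
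\end{equation}
From now on, $(\mathcal D,Q)$ stands for either $(\DDow,\T)$ or $(\Dow_n,\T_n)$. In both cases the depth tells us when a simplex leaves the complex as $p$ slides down the diagonal direction.

\begin{lemma}\label{lem:depth}
For all $p\in\R^m$, $s\in\R$ and simplices $\sigma$,
\[
h_Q(p,\sigma)>s\quad\Longrightarrow\quad\sigma\in\mathcal D(p-s\one)\quad\Longrightarrow\quad h_Q(p,\sigma)\ge s.
\]
\end{lemma}

\begin{proof}
Since $F_i$ is monotone and $0\le T_i\le1$, we have $\{T_i<t\}\subseteq K^{(i)}(t)\subseteq\{T_i\le t\}$ for all real $t$. The same inclusions hold for $A^{(i)}(t)$ with $\ord_i/n$ in place of $T_i$. Hence $\sigma\in\mathcal D(p-s\one)$ if some $q\in Q$ has $q_i<p_i-s$ for all $i\in\sigma$, and only if some $q\in Q$ has $q_i\le p_i-s$ for all $i\in\sigma$.
\end{proof}

All the probability needed for the main theorem is in the next lemma, proved in Section~\ref{app:H}.

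\begin{lemma}\label{lem:H}
Almost surely, $\dH(\T,\T_n)\to0$.
\end{lemma}

The rank sets appear in \cite[Section~6.4]{WI}, where their convergence is shown under the two extra assumptions and is used only to compare the end points of rays. By Lemma~\ref{lem:depth}, they control the complexes as well. Reducing the estimation of persistence to that of a support is a familiar strategy; see \cite{CGLM}.

The \emph{interleaving distance} $\dINT(\DDow,\Dow_n)$ is the infimum of those $\varepsilon>0$ for which, for every $\mathbf t$, each of the two complexes at $\mathbf t$ is contained in the other at $\mathbf t+\varepsilon\one$.

\begin{theorem}[cf.\ {\cite[Theorem~2.9]{WI}}]\label{thm:interleaving}
We have $\dINT(\DDow,\Dow_n)\le\dH(\T,\T_n)$. In particular, $\dINT(\DDow,\Dow_n)\to0$ almost surely.
\end{theorem}

\begin{proof}
Let $\varepsilon>\dH(\T,\T_n)$ and $\sigma\in\DDow(\mathbf t)$. Then $h_\T(\mathbf t,\sigma)\ge0$, so $h_{\T_n}(\mathbf t,\sigma)>-\varepsilon$ by \eqref{eq:lip}, and therefore $\sigma\in\Dow_n(\mathbf t+\varepsilon\one)$. The other inclusion is symmetric.
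\end{proof}

This inequality is a multi-parameter analogue of the Dowker interleaving lemma of Chazal, de~Silva and Oudot \cite[Lemma~4.9]{CdSO}.

\section{Estimating the dimension}
\label{sec:estimate}

\subsection{Maximal persistence length}

Homology is unreduced, with coefficients in a fixed field $\F$. A maximum or supremum over the empty set is taken to be $0$, and $u_+=\max(u,0)$.

Let $\mathcal K$ be an increasing family of complexes indexed by a compact interval. Its $k$-th homology is a finite direct sum of interval modules \cite[Chapter~1]{Oudot}, and $l_{\max}(k,\mathcal K)$ denotes the greatest length of these intervals. For $t\le t'$, the map $H_k(\mathcal K(t))\to H_k(\mathcal K(t'))$ is nonzero exactly when one of the intervals contains both $t$ and $t'$. Consider the finite set
\[
\E_k=\{(\Gamma,\Delta):\ \Gamma\subseteq\Delta\text{ are complexes on }[m],\ \ H_k(\Gamma)\to H_k(\Delta)\text{ is nonzero}\},
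\]
which depends only on $m$, $k$ and $\F$. Then
\begin{equation}\label{eq:lmax}
l_{\max}(k,\mathcal K)=\sup\{t'-t:\ t\le t',\ (\mathcal K(t),\mathcal K(t'))\in\E_k\}.
\end{equation}

\subsection{$L_k$ and its min--max formula}

\begin{definition}[{\cite[Definitions~3.7 and~3.9]{WI}}]
For $p\in Q$, let $\mathcal K_p(t)=\mathcal D(p-(\|p\|-t)\one)$ for $0\le t\le\|p\|$. The number $\sup_{p\in Q}l_{\max}(k,\mathcal K_p)$ is denoted by $L_k\RP$ when $(\mathcal D,Q)=(\DDow,\T)$, and by $L_k(M_n)$ when $(\mathcal D,Q)=(\Dow_n,\T_n)$.
\end{definition}

\begin{lemma}[Min--max formula]\label{lem:formula}
For every $p\in Q$ and $k\ge0$,
\begin{equation}\label{eq:formula}
l_{\max}(k,\mathcal K_p)=\max_{(\Gamma,\Delta)\in\E_k}\Big(\min_{\sigma\in\Gamma}h_Q(p,\sigma)-\max_{\sigma\notin\Delta}h_Q(p,\sigma)\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_Q(p,\cdot)$ and $X_s=\mathcal D(p-s\one)$. We have $0\le h\le\|p\|$, the first inequality because $p\in Q$. By \eqref{eq:lmax}, the left side of \eqref{eq:formula} is the supremum of $r-s$ over $0\le s\le r\le\|p\|$ with $(X_r,X_s)\in\E_k$.

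Take such $r$ and $s$. By Lemma~\ref{lem:depth}, $h\ge r$ on $X_r$ and $h\le s$ off $X_s$. So the pair $(X_r,X_s)$ contributes at least $r-s$ to the right side.

Conversely, suppose that $(\Gamma,\Delta)\in\E_k$ contributes a positive amount, and take any $r,s$ with
\[
\max_{\sigma\notin\Delta}h(\sigma)<s<r<\min_{\sigma\in\Gamma}h(\sigma).
\]
Then $0<s<r<\|p\|$, and Lemma~\ref{lem:depth} gives $\Gamma\subseteq X_r\subseteq X_s\subseteq\Delta$. The nonzero map $H_k(\Gamma)\to H_k(\Delta)$ factors through $H_k(X_r)\to H_k(X_s)$, so $(X_r,X_s)\in\E_k$. The left side is therefore at least $r-s$, which can be made arbitrarily close to the contribution of $(\Gamma,\Delta)$.
\end{proof}

A min--max description of the longest finite bar, together with the resulting Lipschitz bound, is known from Usher's work on boundary depth \cite{Usher}; see also \cite[Section~4.2]{PRSZ}. Formula \eqref{eq:formula} is a version of that idea for complexes on a fixed vertex set.

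\subsection{$L_k(M_n)$ and its limit}

\begin{theorem}[cf.\ {\cite[Theorem~3.10]{WI}}]\label{thm:Lk}
For every regular pair,
\[
\sup_{k\ge0}\,|L_k(M_n)-L_k\RP|\le4\,\dH(\T,\T_n).
\]
In particular, the left side tends to $0$ almost surely.
\end{theorem}

\begin{proof}
Let $\delta>\dH(\T,\T_n)$. Every point of one rank set is within $\delta$ of a point of the other. By \eqref{eq:lip}, the depths at these two points differ by at most $2\delta$, so the two values of \eqref{eq:formula} differ by at most $4\delta$. Take suprema over the rank sets and apply Lemma~\ref{lem:H}.
\end{proof}

\subsection{A lower bound for the dimension}

The next lemma and its proof are those of \cite[Lemma~3.8]{WI}.

\begin{lemma}\label{lem:vanish}
$L_k\RP=0$ for all $k\ge d$.
\end{lemma}

\begin{proof}
The sets $K^{(i)}(t)$ are open and convex. By (N) and (V), $H_k(\DDow(\mathbf t))=0$ for all $\mathbf t$.
\end{proof}

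Thus $d_\low=1+\max\{k:L_k\RP>0\}$ is at most $d$.\footnote{The set contains $k=0$. In \eqref{eq:formula}, take a vertex for $\Gamma$ and the full simplex for $\Delta$, and note that $T_i$ is not constant.} Recall that its sample counterpart is $\hat d_\low(M_n,\varepsilon)=1+\max\{k:L_k(M_n)>\varepsilon\}$.

\begin{corollary}\label{cor:low}
If $0<\varepsilon<L_{d_\low-1}\RP$, then almost surely $\hat d_\low(M_n,\varepsilon)=d_\low$ for all large $n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Lk}, almost surely for all large $n$ we have $L_{d_\low-1}(M_n)>\varepsilon$, and $L_k(M_n)<\varepsilon$ for every $k\ge d_\low$.
\end{proof}

\section{$\hat d_\low$ as a consistent estimator for all complete regular pairs}
\label{sec:main}

It remains to show that completeness closes the gap between $d_\low$ and $d$.

\begin{definition}[\cite{WI}]\label{def:complete}
A regular pair with differentiable $f_i$ is {\bf complete} if there is a point $x_0\in K$ such that every vector of $\R^d$ is a nonnegative combination of $\nabla f_1(x_0),\dots,\nabla f_m(x_0)$.
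\end{definition}

\begin{theorem}[Main theorem; cf.\ {\cite[Theorems~4.3 and~4.4]{WI}}]\label{thm:main}
Let $\RP$ be a complete regular pair of dimension $d$. Then $L_{d-1}\RP>0$ and $d_\low=d$. For every $\varepsilon\in(0,L_{d-1}\RP)$, almost surely $\hat d_\low(M_n,\varepsilon)=d$ for all large $n$. In particular,
\[
\lim_{n\to\infty}\Pr\big[\hat d_\low(M_n,\varepsilon)=d\big]=1.
\]
\end{theorem}

As an example that needs the absence of a boundedness assumption, take a Gaussian measure on $K=\R^d$ and nonzero linear sensors whose gradients positively span $\R^d$.

\subsection{Proof of Theorem \ref{thm:main}}

Fix $x_0$ as in Definition~\ref{def:complete}. Let $\Omega_i=\{f_i<f_i(x_0)\}$, and let $\Delta$ be the nerve of $\Omega_1,\dots,\Omega_m$. The idea that these sets surround $x_0$ comes from \cite[Lemma~4.5]{WI}. We need only the following consequence of it.

\begin{lemma}\label{lem:sphere}
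$H_{d-1}(\Delta)\ne0$.
\end{lemma}

\begin{proof}
For a Euclidean unit vector $v$, the vector $-v$ is a nonnegative combination of the gradients, so $\min_i\langle\nabla f_i(x_0),v\rangle<0$. By compactness, this minimum is at most some $-c<0$ for all such $v$. Hence, uniformly in $v$,
\[
\min_i\big(f_i(x_0+\rho v)-f_i(x_0)\big)\le-c\rho+o(\rho)\qquad(\rho\to0^+).
\]
A small sphere $S$ centered at $x_0$ therefore satisfies
\[
S\subseteq\bigcup_i\Omega_i\subseteq\R^d\setminus\{x_0\}.
\]
The composite inclusion is a homotopy equivalence, and $H_{d-1}(S)\neq0$. So $H_{d-1}(\bigcup_i\Omega_i)\ne0$, and (N) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=\tau(x_0)$. By Lemma~\ref{lem:F}, $\Omega_i=\{T_i<p_i\}$, so $\sigma\in\Delta$ if and only if $h_\T(p,\sigma)>0$. By Lemma~\ref{lem:sphere}, $(\Delta,\Delta)\in\E_{d-1}$. Using this pair in \eqref{eq:formula}, we get
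\[
L_{d-1}\RP\ \ge\ \min_{\sigma\in\Delta}h_\T(p,\sigma)\ >\ 0.
\]
Lemma~\ref{lem:vanish} now gives $d_\low=d$, and Corollary~\ref{cor:low} gives the rest.
\end{proof}

\section{Testing completeness from a sample}
\label{sec:test}

Gradients cannot be observed, so Wu and Itskov test for completeness using the sets
\[
\Cent_0=\{x\in K:V(x)=\varnothing\},\qquad
\widehat{\Cent}_0(M_n)=\{a\in[n]:x_b\notin V(x_a)\text{ for all }b\in[n]\},
\]
where $V(x)=\bigcap_i\{f_i<f_i(x)\}$. The second set can be read off from $M_n$. The link between $\Cent_0$ and completeness, for sensors in general position, is \cite[Lemma~5.3]{WI}, which we neither use nor reprove. The convergence of the test statistic has a direct proof, given in Section~\ref{app:test}.

\begin{theorem}[cf.\ {\cite[Theorem~5.5]{WI}}]\label{thm:test}
For every regular pair, $\frac1n\#\widehat{\Cent}_0(M_n)\to P_K(\Cent_0)$ in probability.
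\end{theorem}

\section{Appendix: proofs of the supporting results}

Each proof uses the fact that, by (R1), nonempty open subsets of $K$ have positive measure.

\subsection{Proof of Lemma \ref{lem:F}}\label{app:F}

By (R2), $F_i$ is the distribution function of $f_i(x_1)$ and is continuous. The set $f_i(K)$ is an interval. If $\ell<\ell'$ lie in it, then $\{\ell<f_i<\ell'\}$ is open and nonempty, so $F_i(\ell)<F_i(\ell')$. Outside this interval, $F_i$ is $0$ or $1$. By the intermediate value theorem, $F_i$ takes each value in $(0,1)$ exactly once. \qed

\subsection{Proof of Lemma \ref{lem:H}}\label{app:H}

The $i$-th coordinates of $\tau_n(a)$ and $\tau(x_a)$ are the empirical and the true distribution function of $f_i(x_1),\dots,f_i(x_n)$, both evaluated at $f_i(x_a)$. By (GC), almost surely
\[
\eta_n=\max_{a\in[n]}\|\tau_n(a)-\tau(x_a)\|\to0.
\]
Fix $\delta>0$. Since $\T\subseteq[0,1]^m$, finitely many open balls of radius $\delta$ with centers in $\T$ cover $\T$. The map $\tau$ is continuous, so the preimage of each ball is open and nonempty, and almost surely contains some $x_a$. Hence, for all large $n$, every point of $\T$ is within $2\delta$ of one of the points $\tau(x_1),\dots,\tau(x_n)$, which themselves lie in $\T$. This gives $\dH(\T,\T_n)\le2\delta+\eta_n$. Let $\delta\to0$ along a sequence. \qed

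\subsection{Proof of Theorem \ref{thm:test}}\label{app:test}

Let $v(x)=P_K(V(x))$. As $V(x)$ is open, $\Cent_0=\{v=0\}$. Let $N_n$ be the number of $a\in[n]$ with $x_a\in\Cent_0$. Every such $a$ belongs to $\widehat{\Cent}_0(M_n)$. Since $x_a\notin V(x_a)$, conditioning on $x_a$ gives
\[
\frac1n\,\mathbb E\big|\#\widehat{\Cent}_0(M_n)-N_n\big|=\int_{\{v>0\}}(1-v)^{n-1}\,dP_K .
\]
The integral tends to $0$ by dominated convergence, and $N_n/n\to P_K(\Cent_0)$ by the law of large numbers. \qed

\end{document}
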